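\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\bE{\mathbb{E}}
\def\wh{\widehat}
\DeclareMathOperator\BEC{BEC}
\DeclareMathOperator\BOHT{BOHT}
\DeclareMathOperator\HSBM{HSBM}
\DeclareMathOperator\BP{BP}
\DeclareMathOperator\Id{Id}
\DeclareMathOperator\Pois{Pois}
\DeclareMathOperator\Bin{Bin}
\DeclareMathOperator\sech{sech}
\DeclareMathOperator\artanh{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A single transition for tightness of the Kesten-Stigum threshold on hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
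We study binary symmetric broadcasting on $r$-uniform Poisson hypertrees with strength parameter $\lambda$. For every $r\ge5$ we prove that there is a critical value $\lambda_r^*$ such that the Kesten-Stigum threshold is the reconstruction threshold if and only if $\lambda\ge\lambda_r^*$. This confirms a conjecture of Gu~'26, which was open for every $r\ge 5$. We also show that $\lambda_5^*<-\frac3{53}$, $-\frac1{80}<\lambda_6^*<-\frac1{100}$ and $\frac3{200}<\lambda_7^*<\frac1{50}$. In particular, the Kesten-Stigum threshold is tight throughout the assortative regime exactly when $r\le6$. New exact thresholds follow for weak recovery in the hypergraph stochastic block model and for condensation in random NAE-SAT and hypergraph bicoloring.

The main step is a monotonicity theorem at fixed signal-to-noise ratio, which we prove by comparing Poisson channels in the less-noisy preorder. The explicit bounds come from a Fourier formula for the $\chi^2$-capacity and need no computer assistance.
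\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Broadcasting on hypertrees}
Fix an integer $r\ge2$, a real number $d\ge0$, and $\lambda\in\left[-\frac1{2^{r-1}-1},1\right]$. The special broadcasting on hypertrees model $\BOHT(\Pois(d),r,\lambda)$ lives on a Galton-Watson hypertree. Each vertex has $\Pois(d)$ downward hyperedges, and each of these contains $r-1$ children. The root $\rho$ receives a uniform label $\sigma_\rho\in\{\pm\}$. Labels then pass independently through each hyperedge by the channel
\begin{align}
B_{r,\lambda}(y_1,\ldots,y_{r-1}\mid \sigma)=\frac{1-\lambda}{2^{r-1}}+\lambda\,\mathbf 1\{y_1=\cdots=y_{r-1}=\sigma\}.
\end{align}
Write $T_k$ for the first $k$ levels of the hypertree and $L_k$ for the $k$-th level. Reconstruction is \emph{possible} if $\lim_{k\to\infty}I(\sigma_\rho;T_k,\sigma_{L_k})>0$.

The relevant signal-to-noise ratio is
\begin{align}
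s=(r-1)d\lambda^2 .
\end{align}
The Kesten-Stigum (KS) threshold is $s=1$, and reconstruction is possible for $s>1$ (\cite{KS66}). We say that KS is \emph{tight} at $\lambda\neq0$ if reconstruction is impossible for all $s<1$.

For $r=2$, KS is always tight (\cite{BRZ95,EKPS00}). \cite{GPo23} proved tightness for $r=3,4$ with $\lambda>0$, and for all $r$ with $\lambda\ge\frac15$. They also found that it fails for $r\ge7$ and small $\lambda>0$. \cite{GPa24} proved tightness for $r\le6$ and small $|\lambda|$, and non-tightness for every $r\ge5$ when $\lambda$ is near the bottom of its range. The best previous result is the computer-assisted theorem of \cite{Gu26}, which gives tightness for $r=3,4$, for $r=5$ with $\lambda\ge-\frac1{18}$, and for $r=6$ with $\lambda\ge\frac1{46}$.

These results leave a gap for every $r\ge5$. For $r=6$ they do not even show that the tight values of $\lambda$ form an interval. \cite[Section 7]{Gu26} conjectured that for each $r\ge5$ a single value of $\lambda$ separates the two behaviors, and noted that this was not known for any such $r$. Our main result proves the conjecture for all $r\ge5$ and describes what happens at the separating value.

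\begin{theorem}[Reconstruction threshold for the special BOHT]\label{thm:main}
For every $r\ge5$ there is a non-zero $\lambda_r^*\in\left(-\frac1{2^{r-1}-1},1\right)$ such that the following holds for $\BOHT(\Pois(d),r,\lambda)$ with $\lambda\ne0$.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda>\lambda_r^*$, reconstruction is possible if and only if $(r-1)d\lambda^2>1$.
\item If $\lambda=\lambda_r^*$, reconstruction is possible if and only if $(r-1)d\lambda^2\ge1$.
\item If $\lambda<\lambda_r^*$, reconstruction is possible for some $d$ with $(r-1)d\lambda^2<1$.
\end{enumerate}
The critical values satisfy
\begin{align}\label{eq:bounds}
-0.06575\le\lambda_5^*<-\frac3{53},\qquad
-\frac1{80}<\lambda_6^*<-\frac1{100},\qquad
\frac3{200}<\lambda_7^*<\frac1{50},
\end{align}
and $0<\lambda_r^*<\frac17$ for $r\ge8$.
\end{theorem}

Thus for $r=5$ the bound $-\frac1{18}$ of \cite{Gu26} improves to $-\frac3{53}$, and for $r=6$ the bound $\frac1{46}$ improves to $-\frac1{100}$. The second improvement completes the assortative picture: KS is tight for every $\lambda>0$ if and only if $r\le6$. The lower bound on $\lambda_5^*$ is taken from \cite{GPa24}, and the positivity of $\lambda_r^*$ for $r\ge7$ reflects the non-tightness found in \cite{GPo23,GPa24}. We do not determine the exact values of $\lambda_r^*$. Along the way we obtain a computer-free proof of the case $r=4$ of \cite{Gu26}.

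The existence of $\lambda_r^*$ rests on the following comparison.

\begin{theorem}[Monotonicity at fixed signal-to-noise ratio]\label{thm:mono}
Let $r\ge3$, and let $\lambda'<\lambda$ be non-zero elements of $\left[-\frac1{2^{r-1}-1},1\right]$. Suppose that reconstruction is possible for $\BOHT(\Pois(d),r,\lambda)$ and that $(r-1)d\lambda^2\le1$. Then reconstruction is possible for $\BOHT(\Pois(d'),r,\lambda')$ for some $d'$ with $d'\lambda'^2<d\lambda^2$.
\end{theorem}

\subsection{Applications}
\paragraph{Condensation thresholds for random CSPs}
Consider random NAE-$k$-SAT or random $k$-uniform hypergraph bicoloring with average degree $d$, where each violated constraint is penalized by a factor $e^{-\beta}$, $\beta\in(0,\infty]$. The condensation threshold $d_{k,\mathrm{cond}}(\beta)$ is the degree at which the free energy density departs from $\log2+\frac dk\log\left(1-2^{1-k}(1-e^{-\beta})\right)$. Put
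\begin{align}
\lambda(\beta)=-\frac{1-e^{-\beta}}{2^{k-1}-1+e^{-\beta}}.
\end{align}

\begin{theorem}[Condensation threshold]\label{thm:csp}
If $k\ge5$ and $\lambda(\beta)\ge\lambda_k^*$, then both models have
$d_{k,\mathrm{cond}}(\beta)=\frac1{(k-1)\lambda(\beta)^2}$.
This applies in particular to $k=5$ with $\beta\le\log7$, and to $k=6$ with $\beta\le\log\frac{101}{69}$.
\end{theorem}
\cite{Gu26} obtained this formula for $k=3,4$, and for $k=5$ with $\beta\le\log\frac{19}3$.

\paragraph{Weak recovery for the hypergraph stochastic block model}
In $\HSBM(n,r,a,b)$, the $n$ vertices get independent uniform signs. An $r$-set becomes a hyperedge with probability $a/\binom n{r-1}$ if it is monochromatic, and with probability $b/\binom n{r-1}$ if it is not. Weak recovery means finding, from the hypergraph alone, a labeling with non-vanishing correlation with the true one up to sign. The matching BOHT parameters are $d=2^{1-r}\left(a+(2^{r-1}-1)b\right)$ and $\lambda=2^{1-r}(a-b)/d$.

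\begin{theorem}[Weak recovery threshold]\label{thm:hsbm}
If $r\ge5$ and $\lambda>\lambda_r^*$, then weak recovery in $\HSBM(n,r,a,b)$ is possible if and only if $(r-1)d\lambda^2>1$. This covers $r=5$ with $\lambda\ge-\frac3{53}$, $r=6$ with $\lambda\ge-\frac1{100}$, $r=7$ with $\lambda\ge\frac1{50}$, and every $r\ge8$ with $\lambda\ge\frac17$.
\end{theorem}
The achievability part is due to \cite{PZ21,SZ22}. The case $r=6$, $a\ge b$ was previously known only in part.

\subsection{Our method}
\paragraph{Previous methods}
\cite{GPo23} used contraction of information measures. \cite{GPa24} followed the method of \cite{Sly11}, which joins a Gaussian approximation at large degree to a local analysis near the trivial fixed point. \cite{Gu26} bounded the belief propagation (BP) operator by erasure channels in the less-noisy preorder, and supplemented this with a certified population dynamics. The monotonicity used there lowers $d$ and $|\lambda|$, and so it lowers $s$. It cannot compare two points of the KS curve.

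\paragraph{Comparison at fixed signal-to-noise ratio}
We also use the less-noisy preorder. The output of BP is a Poisson superposition of hyperedge observations, and such channels can be compared through a single function of the prior bias $u$, which we call the rate. At fixed $s$, the rate is convex in $\lambda$ and has negative slope at $\lambda=0$. This settles the case $\lambda\le0$.

For $\lambda>0$ the rate need not be monotone in $\lambda$ when $u$ is close to $1$, so a one-step comparison fails. Instead we write $\lambda$ as a convex combination of $\lambda'$ and $1$. This bounds a fixed point for $\lambda$ by a BP step for $\lambda'$, together with an occasional revelation of the true label. A revealed child at most doubles the rate of its hyperedge, up to a small additive error. Using this we show that the revelations can be discarded, and what remains is a channel that BP for $\lambda'$ does not weaken. The argument is uniform in $r$.

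\paragraph{Explicit bounds}
The estimation error of a Poisson channel is an exponential integral against a hyperbolic secant density. Jensen's inequality applied to this integral gives exactly the erasure bound of \cite{Gu26}. Tilting the density first gives a much sharper bound. By monotonicity, it has to be checked at only one value of $\lambda$ for each $r$.

\subsection{Organization}
Section~\ref{sec:prelim} sets up the channels and their comparison. Section~\ref{sec:fixed} derives inequalities satisfied by BP fixed points. Section~\ref{sec:mono} proves Theorem~\ref{thm:mono}, and Section~\ref{sec:special} proves Theorem~\ref{thm:main}. Section~\ref{sec:app} deduces the applications, and Section~\ref{sec:discuss} lists open problems.

\section{Preliminaries}\label{sec:prelim}
\subsection{Information channels}
We work with binary memoryless symmetric (BMS) channels; see \cite[Chapter 4]{RU08}. Give a BMS channel $P$ a uniform input $\sigma$, call the output $Y$, and set $\theta_P=\bE[\sigma\mid Y]$. The law of $\theta_P$ is symmetric on $[-1,1]$ and determines $P$ up to equivalence. Conditioning on $\sigma=\pm$ multiplies this law by $1\pm\theta$. We identify equivalent channels, and convergence of channels means weak convergence of these laws.

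The $\chi^2$-capacity is $C_{\chi^2}(P)=\bE\theta_P^2$. It is within a constant factor of the mutual information, and we call $P$ non-trivial if it is positive. We write $\Id$ for the identity channel, $\BEC_{1-x}$ for the channel that reveals its input with probability $x$ and erases it otherwise, and $S_\tau$ for the binary symmetric channel with $|\theta|=\tau$. The product $P\times Q$ observes two separate inputs, while $P\star Q$ makes two conditionally independent observations of one input. In a mixture of channels, the index of the chosen channel is part of the output.

\subsection{Less-noisy preorder}
We write $Q\le_{\ln}P$ when $P$ is less noisy than $Q$ in the sense of \cite{KM77}. Define the \emph{profile} of $P$ by
\begin{align}
\Phi_P(u)=\bE\frac{\theta_P^2}{1+u\theta_P}=\bE\frac{\theta_P^2}{1-u^2\theta_P^2},\qquad 0\le u<1.
\end{align}
It is non-decreasing in $u$, continuous in $P$, and affine under mixtures. It determines the moments of $\theta_P$, and hence $P$. Also $\Phi_P(0)=C_{\chi^2}(P)$.

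\begin{lemma}[{\cite{MP18,PW17,RP19}; see \cite[Section 2.2]{Gu26}}]\label{lem:ln}
Let $P,Q$ be BMS channels.
\begin{enumerate}[label=(\roman*)]
\item $Q\le_{\ln}P$ if and only if $\Phi_Q(u)\le\Phi_P(u)$ for all $u\in[0,1)$.
\item The preorder is preserved by products, $\star$-products, mixtures and pre-composition.
\item If $x=C_{\chi^2}(P)$, then $S_{\sqrt x}\le_{\ln}P\le_{\ln}\BEC_{1-x}$.
\end{enumerate}
\end{lemma}
Part (i) is the $\chi^2$-characterization of \cite[Theorem 1]{MP18}. Indeed, inputs with means $v$ and $u$ produce outputs at $\chi^2$-divergence $(v-u)^2\Phi_P(|u|)$.

\begin{definition}[Poisson channels]
Let $\Pi(d,Q)=\bE_{b\sim\Pois(d)}Q^{\star b}$. Let $N_\gamma$ be the Gaussian channel $\sigma\mapsto\mathcal N(\gamma\sigma,\gamma)$, whose output $Y$ satisfies $\theta=\tanh Y$. We call $N_\gamma\star\Pi(d,Q)$ a \emph{Poisson channel with rate} $\Gamma(u)=\gamma+d\,\Phi_Q(u)$.
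\end{definition}
By superposition, the $\star$-product of two Poisson channels is a Poisson channel, and the rates add. For example, $\Pi(d,\Id)=\BEC_{e^{-d}}$ has rate $d/(1-u^2)$. The next lemma is proved by cutting the channel into small independent pieces. Less-noisy comparisons for the classical Poisson channel were studied in \cite{KNE15}.

\begin{lemma}[Comparison of rates]\label{lem:rate}
If Poisson channels $R,R'$ have rates $\Gamma\le\Gamma'$ on $[0,1)$, then $R\le_{\ln}R'$.
\end{lemma}
\begin{proof}
First let $R=\Pi(d,Q)$ and $R'=\Pi(d',Q')$. For an integer $j\ge\max(d,d')$, let $Q_j$ be the mixture of $Q$, with weight $d/j$, and the trivial channel. Define $Q'_j$ likewise. Their profiles are $\Gamma/j\le\Gamma'/j$, so $Q_j^{\star j}\le_{\ln}(Q'_j)^{\star j}$. As $j\to\infty$ these channels converge to $R$ and $R'$, and inequalities between profiles pass to the limit.

In general, replace the Gaussian factor $N_\gamma$ of $R$ by $\Pi(\gamma(1-\tau^2)/\tau^2,S_\tau)$, whose rate is at most $\gamma$. Replace the factor $N_{\gamma'}$ of $R'$ by $\Pi(\gamma'/\tau^2,S_\tau)$, whose rate is at least $\gamma'$. The first case now applies. As $\tau\downarrow0$, the replacements converge to $N_\gamma$ and $N_{\gamma'}$, by the central limit theorem for $\artanh\theta$ conditioned on the input.
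\end{proof}

\subsection{Broadcasting on hypertrees}
Let $P_1,\ldots,P_k$ be BMS channels. Take independent $\theta_i\sim\theta_{P_i}$ and put $x_i=\bE\theta_i^2$. For $u\in[0,1)$ set
\begin{align}
W_\pm=\prod_{i=1}^k(1\pm\theta_i),\qquad V=\frac{W_+-W_-}2,\qquad W_u=\frac{1+u}2W_++\frac{1-u}2W_-.
\end{align}
For $\lambda\in\left[-\frac1{2^k-1},1\right]$ define
\begin{align}
G_\lambda(P_1,\ldots,P_k;u)=\bE\frac{V^2}{1-\lambda+\lambda W_u}.
\end{align}
We have $0\le W_u<2^k$, so the denominator can vanish only when $\lambda=1$ and $V=0$. In that case the fraction is read as $0$. We write $P^{[k]}$ for a list of $k$ copies of $P$. We will use the identities
\begin{align}\label{eq:moments}
\bE W_+W_-=\bE W_+^2W_-=\bE W_+W_-^2=\prod_i(1-x_i),\quad \bE W_\pm^2=\prod_i(1+x_i),\quad \bE W_\pm^3=\prod_i(1+3x_i).
\end{align}
When all $x_i$ equal $x$, these and $\bE V^3=0$ give, for every $u$,
\begin{align}\label{eq:alpha}
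\bE V^2=\alpha_k(x):=\frac{(1+x)^k-(1-x)^k}2,\qquad
\bE V^2W_u=\zeta_k(x):=\frac{(1+3x)^k-(1-x)^k}4.
\end{align}

\begin{lemma}\label{lem:G}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The channel $(P_1\times\cdots\times P_k)\circ B_{k+1,\lambda}$ has profile $\lambda^2G_\lambda(P_1,\ldots,P_k;\cdot)$.
\item $G_\lambda$ is symmetric in the $P_i$, affine under mixtures in each $P_i$, and non-decreasing in $u$ and in each $P_i$ with respect to $\le_{\ln}$. For $\lambda\in[0,1]$, appending a channel to the list does not decrease $G_\lambda$.
\item $G_\lambda$ is convex in $\lambda$. If $x=C_{\chi^2}(P)$, then
\begin{align*}
\partial_\lambda G_\lambda(P^{[k]};u)\big|_{\lambda=0}=\alpha_k(x)-\zeta_k(x),\qquad G_1(P^{[k]};u)\le\frac{1-(1-x)^k}{1-u^2}.
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
On input $\pm$, the channel in (i) has output density $f_\pm=1-\lambda+\lambda W_\pm$ with respect to the law of $(\theta_1,\ldots,\theta_k)$. Its profile is $\bE\left[\left(\frac{f_+-f_-}2\right)^2\big/\left(\frac{1+u}2f_++\frac{1-u}2f_-\right)\right]$, which proves (i).

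The monotonicity in (ii) follows from (i) and Lemma~\ref{lem:ln} when $\lambda\neq0$, and by continuity when $\lambda=0$. Appending the trivial channel changes nothing, so appending any channel does not decrease $G_\lambda$.

The integrand defining $G_\lambda$ is convex in $\lambda$, and the derivative at $0$ follows from \eqref{eq:alpha}. Finally, $G_1(P^{[k]};\cdot)$ is the profile of $P^{\star k}$, and $P^{\star k}\le_{\ln}\BEC_{1-x}^{\star k}=\BEC_{(1-x)^k}$.
\end{proof}

From now on $m=r-1\ge2$. We parametrize the model by $(\lambda,s)$, and we include the Gaussian limit $\lambda=0$ in the family.

\begin{definition}[Belief propagation operator]
For $s>0$ let
\begin{align*}
\BP_{\lambda,s}(P)=\Pi\left(\frac s{m\lambda^2},\,P^{\times m}\circ B_{r,\lambda}\right)\quad(\lambda\ne0),\qquad
\BP_{0,s}(P)=N_{s\,\alpha_m(C_{\chi^2}(P))/m}.
\end{align*}
Put $x_\infty(\lambda,s)=\lim_{k\to\infty}C_{\chi^2}(\BP_{\lambda,s}^k(\Id))$. We call $(\lambda,s)$ \emph{reconstructive} if $x_\infty(\lambda,s)>0$.
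\end{definition}
For every $\lambda$, the channel $\BP_{\lambda,s}(P)$ is a Poisson channel with rate
\begin{align}\label{eq:rate}
\frac sm\,G_\lambda(P^{[m]};u).
\end{align}
By Lemmas~\ref{lem:rate} and~\ref{lem:G}, it is monotone in $P$ and in $s$. So the iterates $\BP^k_{\lambda,s}(\Id)$ decrease, the limit $x_\infty$ exists, and it is non-decreasing in $s$. For $\lambda\ne0$, the $k$-th iterate is the channel $\sigma_\rho\mapsto(T_k,\sigma_{L_k})$. Hence $(\lambda,s)$ is reconstructive exactly when reconstruction is possible with $d=s/(m\lambda^2)$.

\begin{lemma}[Fixed points]\label{lem:fixed}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $P\le_{\ln}\BP_{\lambda,s}(P)$ for some non-trivial $P$, then $(\lambda,s)$ is reconstructive.
\item There is a channel $P=\BP_{\lambda,s}(P)$ with $C_{\chi^2}(P)=x_\infty(\lambda,s)$.
\item The function $x_\infty$ is upper semicontinuous on $\{\lambda\ne0\}$.
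\end{enumerate}
\end{lemma}
\begin{proof}
For (i), monotonicity gives $P\le_{\ln}\BP^k_{\lambda,s}(P)\le_{\ln}\BP^k_{\lambda,s}(\Id)$ for all $k$.

Next, for continuous $f:[-1,1]\to\mathbb R$,
\begin{align*}
\bE f(\theta_{P\star Q})&=\bE\left[(1+\theta_P\theta_Q)f\left(\frac{\theta_P+\theta_Q}{1+\theta_P\theta_Q}\right)\right],\\
\bE f(\theta_{P^{\times m}\circ B_{r,\lambda}})&=\bE\left[(1-\lambda+\lambda W_0)f\left(\frac{\lambda V}{1-\lambda+\lambda W_0}\right)\right].
\end{align*}
Both integrands are continuous once they are set to $0$ where the prefactor vanishes. So $\BP_{\lambda,s}(P)$ is continuous in $P$, and jointly continuous in $(P,\lambda,s)$ for $\lambda\ne0$. On $\{\lambda\neq0\}$ the function $x_\infty$ is therefore a decreasing limit of continuous functions, which gives (iii).

For (ii), let $P$ be a subsequential limit of the iterates $\BP^k_{\lambda,s}(\Id)$. The profiles of the iterates converge along the whole sequence. So $P$ and $\BP_{\lambda,s}(P)$ have the same profile.
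\end{proof}

\section{Bounds on fixed points}\label{sec:fixed}
Let $\kappa=\log\pi-1<0.145$. For $\theta\in[-1,1]$ let
\begin{align}\label{eq:g}
g(\theta)=\frac1{\theta^2}\left(1-\frac{(1-\theta^2)\artanh\theta}\theta\right)=\sum_{j\ge1}\frac{2\theta^{2j-2}}{4j^2-1}\le\frac23+\frac2{15}\theta^2+\frac15\theta^4,
\end{align}
where the series defines the values at $0$ and $\pm1$. The inequality holds because the coefficients of the series sum to $1$.

\begin{lemma}[Tilted bound]\label{lem:tilt}
For every BMS channel $Q$, every $d\ge0$ and every $t\in[0,1]$,
\begin{align}
-\log\left(1-C_{\chi^2}(\Pi(d,Q))\right)\le\kappa t^2+d\,\bE\left[\theta_Q^2\left(1-t+t\,g(\theta_Q)\right)\right].
\end{align}
\end{lemma}
\begin{proof}
We use the Fourier transform of a symmetric density (cf.~\cite[Chapter 4]{RU08}). With $h=\artanh\theta_P$, define
\begin{align*}
\wh P(\xi)=\bE\left[(1+\theta_P)^{\frac{1+i\xi}2}(1-\theta_P)^{\frac{1-i\xi}2}\right]=\bE[\sech h\,\cos(\xi h)],\qquad\xi\in\mathbb R,
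\end{align*}
where $\theta_P=\pm1$ contributes $0$. This is a Hellinger integral of the two output laws, so it is multiplicative under $\star$ and affine under mixtures. The transform of $\Pi(d,Q)$ is thus $e^{-\psi}$ with $\psi=d(1-\wh Q)$.

Consider the probability densities $f_0(\xi)=\frac12\sech\frac{\pi\xi}2$ and $f_1(\xi)=\frac\pi4\sech^2\frac{\pi\xi}2$. Their characteristic functions at $h$ are $\sech h$ and $h/\sinh h$. It follows that
\begin{align*}
\int f_0\wh P=1-\bE\theta_P^2,\qquad\int f_1\wh P=1-\bE[\theta_P^2g(\theta_P)].
\end{align*}
Put $f_t=(1-t)f_0+tf_1$. By Jensen's inequality under $f_t$,
\begin{align*}
-\log\left(1-C_{\chi^2}(\Pi(d,Q))\right)=-\log\int f_0e^{-\psi}\le D(f_t\|f_0)+\int f_t\psi ,
\end{align*}
where $D$ is the Kullback-Leibler divergence. The last integral is the second term of the claimed bound.

It remains to show that $D(f_t\|f_0)\le\kappa t^2$. With $Y=f_1/f_0-1$, Taylor's formula gives
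\begin{align*}
\frac{D(f_t\|f_0)}{t^2}=\int_0^1(1-v)\int\frac{f_0Y^2}{1+vtY}\,d\xi\,dv,
\end{align*}
which is convex in $t$. At $t=0$ the right side is $\frac12\left(\frac{\pi^2}8-1\right)<0.12<\kappa$. Under $f_1$ the variable $\tanh\frac{\pi\xi}2$ is uniform on $(-1,1)$. So at $t=1$ the value is $\log\frac\pi2+\frac12\int_0^1\log(1-z^2)\,dz=\kappa$.
\end{proof}

Now fix $\lambda\neq0$. Put $q_i=\left(\lambda+(1-\lambda)2^{1-i}\right)^{-1}$ and $p_i(x)=\binom mix^i(1-x)^{m-i}$, and define the polynomials
\begin{align}\label{eq:F}
F_0(x)=\frac1m\sum_{i=1}^mp_i(x)q_i,\qquad F_1(x)=\frac1m\sum_{i=1}^mp_i(x)q_i\,g(\lambda q_i).
\end{align}

\begin{proposition}\label{prop:fp}
Let $\lambda\ne0$ and $s\le1$. Suppose $P=\BP_{\lambda,s}(P)$, and put $x=C_{\chi^2}(P)$. Then $x<1$, and
\begin{align}
-m\log(1-x)&\le G_\lambda(P^{[m]};0),\label{eq:fp1}\\
-\log(1-x)&\le(1-t)F_0(x)+tF_1(x)+\kappa t^2\qquad\text{for all }t\in[0,1].\label{eq:fp2}
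\end{align}
\end{proposition}
\begin{proof}
Lemma~\ref{lem:tilt} with $t=0$, applied to $\BP_{\lambda,s}(P)$, gives \eqref{eq:fp1} and $x<1$.

For \eqref{eq:fp2}, note that $P\le_{\ln}\BP_{\lambda,1}(\BEC_{1-x})=\Pi\left(\frac1{m\lambda^2},Q\right)$, where $Q=\BEC_{1-x}^{\times m}\circ B_{r,\lambda}$. The channel $Q$ reveals exactly $i$ children with probability $p_i(x)$. Given that $i\ge1$ children are revealed, their labels agree with probability $1/q_i$, and then $|\theta_Q|=|\lambda|q_i$. In all other cases $\theta_Q=0$. Now apply Lemma~\ref{lem:tilt}.
\end{proof}

The case $t=0$ of \eqref{eq:fp2} is the erasure bound of \cite[Section 5.1]{Gu26}. The next corollary uses only that case. Part (i) is a form of the robust non-reconstruction results of \cite{GPa24,Gu26}.

\begin{corollary}\label{cor:fp}
In the setting of Proposition~\ref{prop:fp}, assume $x>0$ and put $c=-m\log(1-x)$.
\begin{enumerate}[label=(\roman*)]
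\item If $r\ge4$, then $x\ge x_0$ for a constant $x_0>0$ depending only on $r$.
\item If $\lambda>0$, then $\lambda<\frac17$ and $c>4\lambda$.
\end{enumerate}
\end{corollary}
\begin{proof}
Each $q_i$ is non-increasing in $\lambda$. At the smallest value $\lambda=-\frac1{2^m-1}$ we have $F_0(x)=x+\frac{m-1}{2^m-2}x^2+O(x^3)$. For $m\ge3$ the coefficient of $x^2$ is less than $\frac12$. So \eqref{eq:fp2} with $t=0$ fails for small $x>0$, which proves (i).

Let $\lambda>0$ and set $q_0=0$. Then $q_i$ is non-decreasing in $i\ge0$. Since $1-x=e^{-c/m}$, the law $\Bin(m,x)$ is stochastically dominated by $\Pois(c)$. Hence \eqref{eq:fp2} with $t=0$ gives
\begin{align}\label{eq:pois}
c\le e^{-c}\sum_{i\ge1}q_i\frac{c^i}{i!},\qquad\text{equivalently}\qquad\sum_{i\ge1}(q_i-i)\frac{c^i}{i!}\ge0.
\end{align}
At $\lambda=\frac17$, the numbers $q_i-i$ for $i=1,\ldots,7$ are $0,-\frac14,-\frac15,0,\frac1{11},-\frac2{19},-\frac35$, and all later ones are negative. So for $\lambda\ge\frac17$ the second sum in \eqref{eq:pois} is at most $-\frac{c^3}{30}+\frac{c^5}{1320}-\frac{c^7}{8400}$. This is negative by the AM-GM inequality. Therefore $\lambda<\frac17$.

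If $c>\frac47$, it follows that $c>4\lambda$. Suppose $c\le\frac47$. We have $q_1=1$, and $q_i\le2^{i-1}/(1+\lambda)$ for $i\ge2$. So \eqref{eq:pois} implies $(1+\lambda)c\le\sinh c+\lambda ce^{-c}$. Thus
\begin{align*}
\frac57\lambda c\le\lambda(1-e^{-c})\le\frac{\sinh c}c-1\le0.17c^2,
\end{align*}
and $\lambda\le0.238c<c/4$.
\end{proof}

\section{Monotonicity at fixed signal-to-noise ratio}\label{sec:mono}
We prove the following version of Theorem~\ref{thm:mono}, in which $\lambda$ and $\lambda'$ may vanish.

\begin{proposition}\label{prop:mono}
Let $(\lambda,s)$ be reconstructive with $s\le1$, and let $-\frac1{2^m-1}\le\lambda'<\lambda$. Then $(\lambda',s')$ is reconstructive for some $s'<s$.
\end{proposition}

By passing through $0$, it is enough to treat the cases $\lambda'<\lambda\le0$ and $0\le\lambda'<\lambda$. In both, let $P$ be a non-trivial fixed point of $\BP_{\lambda,s}$, as given by Lemma~\ref{lem:fixed}(ii). Put $x=C_{\chi^2}(P)$.

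\subsection{Case \texorpdfstring{$\lambda'<\lambda\le0$}{of non-positive strength}}
By Lemma~\ref{lem:G}(iii),
\begin{align*}
G_{\lambda'}(P^{[m]};u)-G_\lambda(P^{[m]};u)\ge(\lambda-\lambda')\left(\zeta_m(x)-\alpha_m(x)\right).
\end{align*}
The right side does not depend on $u$. It is positive, because
\begin{align*}
4\left(\zeta_m(x)-\alpha_m(x)\right)=(1+3x)^m-2(1+x)^m+(1-x)^m
\end{align*}
and $y\mapsto y^m$ is strictly convex for $y\ge0$. Moreover $G_\lambda(P^{[m]};u)$ is bounded in $u$, since its denominator is at least $1+\lambda(2^m-1)>0$. So there is $\delta>0$ with $G_{\lambda'}(P^{[m]};\cdot)\ge(1+\delta)G_\lambda(P^{[m]};\cdot)$.

Take $s'=s/(1+\delta)$. By \eqref{eq:rate} and Lemma~\ref{lem:rate}, $P=\BP_{\lambda,s}(P)\le_{\ln}\BP_{\lambda',s'}(P)$. Lemma~\ref{lem:fixed}(i) completes this case.

\subsection{The effect of a revealed child}
\begin{lemma}[Doubling]\label{lem:double}
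Let $0\le\lambda<1$ and $K(\lambda)=\frac{2-\lambda}{2(1-\lambda)^2}$. For all BMS channels $P_1,\ldots,P_k$ and all $u\in[0,1)$,
\begin{align}
G_\lambda(P_1,\ldots,P_k,\Id;u)\le2G_\lambda(P_1,\ldots,P_k;u)+K(\lambda)\prod_{i=1}^k\left(1-C_{\chi^2}(P_i)\right).
\end{align}
\end{lemma}
\begin{proof}
Form $W_\pm$ from $P_1,\ldots,P_k$. Put $w_\pm=\frac{1\pm u}2$ and
\begin{align*}
A=1-\lambda+\lambda(w_+W_++w_-W_-),\qquad A_\pm=1-\lambda+2\lambda w_\pm W_\pm.
\end{align*}
All three are at least $1-\lambda$. The additional child has $\theta=\pm1$ with equal probability. It doubles one of $W_+,W_-$ and sends the other to zero. Therefore
\begin{align*}
G_\lambda(P_1,\ldots,P_k,\Id;u)-2G_\lambda(P_1,\ldots,P_k;u)
=\frac12\,\bE\left[\frac{W_+^2}{A_+}+\frac{W_-^2}{A_-}-\frac{(W_+-W_-)^2}A\right].
\end{align*}
Since $A-A_\pm\le\lambda w_\mp W_\mp$, we have $\frac1{A_\pm}-\frac1A\le\frac{\lambda w_\mp W_\mp}{(1-\lambda)^2}$. So the bracket is at most
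\begin{align*}
\frac{\lambda\left(w_-W_+^2W_-+w_+W_+W_-^2\right)}{(1-\lambda)^2}+\frac{2W_+W_-}{1-\lambda}.
\end{align*}
Take expectations and use \eqref{eq:moments}.
\end{proof}

\subsection{Case \texorpdfstring{$0\le\lambda'<\lambda$}{of non-negative strength}}
Put $c=-m\log(1-x)$ and $K=K(\lambda')$. By Corollary~\ref{cor:fp}(ii), $\lambda'<\frac17$ and $c>4\lambda'$. The inequality $K(y)\le1+2y$ is equivalent to $6y^2-4y^3\le y$, so it holds for $0\le y\le\frac17$. Hence
\begin{align}\label{eq:K}
K\le1+\frac c2\le\frac c{1-e^{-c}}.
\end{align}
Define $\epsilon\in(0,1)$ by $\lambda=(1-\epsilon)\lambda'+\epsilon$, and set
\begin{align*}
\delta=\epsilon(1-e^{-c}),\qquad H(u)=G_{\lambda'}(P^{[m]};u),\qquad P'=\BP_{\lambda',(1-\epsilon)s}(P),\qquad H'(u)=G_{\lambda'}(P'^{[m]};u).
\end{align*}
We will show that $P'\le_{\ln}\BP_{\lambda',s'}(P')$ for some $s'<s$.

\paragraph{Step 1: splitting the fixed point}
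Lemma~\ref{lem:G}(iii) gives
\begin{align}\label{eq:split}
G_\lambda(P^{[m]};u)\le(1-\epsilon)H(u)+\frac\delta{1-u^2}.
\end{align}
Take $u=0$ and use \eqref{eq:fp1} and $\delta\le\epsilon c$. This yields $H(0)\ge c$, and so
\begin{align}\label{eq:H}
H(u)\ge c\qquad\text{for all }u\in[0,1).
\end{align}
In particular $P'$ is non-trivial.

Let $\eta=1-e^{-\delta/m}$. The channel $\BEC_{1-\eta}=\Pi(\delta/m,\Id)$ has rate $\frac\delta{m(1-u^2)}$. Multiply \eqref{eq:split} by $s/m$ and use $s\le1$. Lemma~\ref{lem:rate} then shows that
\begin{align}\label{eq:dom}
P\le_{\ln}P'\star\BEC_{1-\eta}.
\end{align}
The right side is the mixture of $P'$ and $\Id$ with weights $1-\eta$ and $\eta$. Write $x'=C_{\chi^2}(P')$. Comparing $\chi^2$-capacities in \eqref{eq:dom} gives $(1-x')(1-\eta)\le1-x$, that is,
\begin{align}\label{eq:xprime}
(1-x')^m\le e^{\delta-c}.
\end{align}

\paragraph{Step 2: discarding the revealed labels}
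Let $J\sim\Bin(m,\eta)$. By \eqref{eq:dom} and Lemma~\ref{lem:G}(ii),
\begin{align*}
H(u)\le\bE\,G_{\lambda'}\left(P'^{[m-J]},\Id^{[J]};u\right)\le\bE\,G_{\lambda'}\left(P'^{[m]},\Id^{[J]};u\right).
\end{align*}
The additive term in Lemma~\ref{lem:double} vanishes once the list contains $\Id$. So for $j\ge1$, applying the lemma $j$ times gives
\begin{align*}
G_{\lambda'}\left(P'^{[m]},\Id^{[j]};u\right)\le2^jH'(u)+2^{j-1}K(1-x')^m.
\end{align*}
Since $1+\eta\le(1-\eta)^{-1}=e^{\delta/m}$, we have
\begin{align*}
\bE2^J=(1+\eta)^m\le e^\delta,\qquad\bE\left[2^{J-1}\mathbf 1\{J\ge1\}\right]=\frac{(1+\eta)^m-(1-\eta)^m}2\le\sinh\delta.
\end{align*}
Together with \eqref{eq:xprime}, this gives $H\le e^\delta H'+Ke^{\delta-c}\sinh\delta$. By \eqref{eq:K} and \eqref{eq:H}, $K\le\epsilon H/\delta$. Therefore
\begin{align}\label{eq:gain}
H'(u)\ge\varrho H(u),\qquad\text{where }\varrho=e^{-\delta}-\epsilon e^{-c}\frac{\sinh\delta}\delta.
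\end{align}

\paragraph{Step 3: comparing the rates}
We have $\epsilon-\delta=\epsilon e^{-c}$ and $0<\delta<1$. So
\begin{align*}
\varrho-(1-\epsilon)=\left(e^{-\delta}-1+\delta\right)-\epsilon e^{-c}\left(\frac{\sinh\delta}\delta-1\right)\ge\frac{\delta^2}3-\frac{\delta^2}5>0.
\end{align*}
Thus $s'=(1-\epsilon)s/\varrho$ is less than $s$. By \eqref{eq:gain}, the rate $\frac{s'}mH'$ of $\BP_{\lambda',s'}(P')$ is at least the rate $\frac{(1-\epsilon)s}mH$ of $P'$. Lemma~\ref{lem:rate} and Lemma~\ref{lem:fixed}(i) show that $(\lambda',s')$ is reconstructive. This completes the proof of Proposition~\ref{prop:mono} and of Theorem~\ref{thm:mono}.\qed

\section{Reconstruction threshold for the special BOHT}\label{sec:special}

\subsection{Non-reconstruction}
\begin{proposition}\label{prop:upper}
The pair $(\lambda,1)$ is not reconstructive when $(r,\lambda)$ is one of
\begin{align*}
\left(4,-\tfrac17\right),\qquad\left(5,-\tfrac3{53}\right),\qquad\left(6,-\tfrac1{100}\right),\qquad\left(7,\tfrac1{50}\right).
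\end{align*}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:fixed}(ii), it suffices to find for each $x\in(0,1)$ a value of $t$ that violates \eqref{eq:fp2}.

Expand \eqref{eq:F}, bounding $g$ by the polynomial in \eqref{eq:g}. The one exception is $r=5$, $i=4$, where we use the exact value $g(\frac34)=\frac{16}9\left(1-\frac7{24}\log7\right)<0.768788$. Rounding the coefficients up gives the polynomials $\bar F_0\ge F_0$ and $\bar F_1\ge F_1$ on $[0,1]$ listed in Table~\ref{tab:F}. Let $\tau=\frac12$ for $r=4$ and $\tau=1$ otherwise. Put
\begin{align*}
t(x)=\tau\min\left(1,\tfrac53x\right),\qquad U(x)=(1-t(x))\bar F_0(x)+t(x)\bar F_1(x)+0.145\,t(x)^2.
\end{align*}
We claim that $U(x)<-\log(1-x)$ on $(0,1)$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|rrrrrr|}\hline
$r$&$(q_1,\ldots,q_m)$&&$x$&$x^2$&$x^3$&$x^4$&$x^5$&$x^6$\\\hline
$4$&$1,\frac73,7$&$\bar F_0$&$1$&$0.334$&$1$&&&\\
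&&$\bar F_1$&$0.670$&$0.257$&$1.407$&&&\\\hline
$5$&$1,\frac{53}{25},\frac{53}{11},\frac{53}4$&$\bar F_0$&$1$&$0.180$&$1.459$&$0.675$&&\\
&&$\bar F_1$&$0.668$&$0.125$&$1.015$&$0.741$&&\\\hline
$6$&$1,\frac{200}{99},\frac{400}{97},\frac{800}{93},\frac{320}{17}$&$\bar F_0$&$1$&$0.041$&$2.127$&$0.229$&$0.370$&\\
&&$\bar F_1$&$0.667$&$0.028$&$1.419$&$0.158$&$0.259$&\\\hline
$7$&$1,\frac{100}{51},\frac{200}{53},\frac{400}{57},\frac{160}{13},\frac{1600}{81}$&$\bar F_0$&$1$&$-0.098$&$2.971$&$-0.780$&$0.348$&$-0.148$\\
&&$\bar F_1$&$0.667$&$-0.064$&$1.987$&$-0.496$&$0.271$&$-0.084$\\\hline
\end{tabular}
\caption{Coefficients of $\bar F_0$ and $\bar F_1$.}\label{tab:F}
\end{table}

\paragraph{Case $0<x\le0.6$}
Use $-\log(1-x)\ge\sum_{j=1}^7x^j/j$, subtract $U$, divide by $x^2$, and round the coefficients down. This gives $-\log(1-x)-U(x)\ge x^2R(x)$, with $R$ as in Table~\ref{tab:R}. For $r=4$ we first absorbed the negative quadratic term into the linear term, using $x^2\le0.6x$.

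Each $R$ is convex on $[0,0.6]$, as its coefficients show, and each has $R'(0.55)<0$. So on this interval $R(x)\ge R(0.55)+0.05R'(0.55)>0.01$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|rrrrrr|rr|}\hline
$r$&$1$&$x$&$x^2$&$x^3$&$x^4$&$x^5$&$R(0.55)$&$R'(0.55)$\\\hline
$4$&$0.340$&$-0.656$&$0$&$0.200$&$0.166$&$0.142$&$0.0348$&$-0.2991$\\
$5$&$0.470$&$-1.034$&$0.315$&$0.090$&$0.166$&$0.142$&$0.0339$&$-0.4304$\\
$6$&$0.611$&$-1.772$&$1.201$&$-0.052$&$0.351$&$0.142$&$0.0303$&$-0.1995$\\
$7$&$0.750$&$-2.695$&$2.670$&$-0.622$&$0.443$&$0.036$&$0.0143$&$-0.0112$\\\hline
\end{tabular}
\caption{Coefficients of $R$. The last two columns are accurate to $10^{-4}$.}\label{tab:R}
\end{table}

\paragraph{Case $0.6\le x<1$}
Write $x=0.7+0.3z$ with $-\frac13\le z<1$. The remainder $\int_0^z\frac{v^5}{1-v}\,dv$ is non-negative for either sign of $z$. Hence
\begin{align*}
-\log(1-x)=\log\frac{10}3-\log(1-z)\ge1.2039+\sum_{j=1}^5\frac{z^j}j.
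\end{align*}
Subtracting $U$ gives $-\log(1-x)-U(x)\ge\sum_{j=0}^5e_jz^j$, with $e_j$ as in Table~\ref{tab:e}. For $r=7$ we dropped a non-negative multiple of $z^6$.

For $z\ge-\frac13$ we have $e_4+e_5z>0$ and $e_3z\ge-e_3/3$. So the sum is at least $e_0+e_1z+(e_2-e_3/3)z^2$. In every row $e_0>0$ and $e_1^2<4e_0(e_2-e_3/3)$, so this quadratic is positive.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|c|rrrrrr|}\hline
$r$&$e_0$&$e_1$&$e_2$&$e_3$&$e_4$&$e_5$\\\hline
$4$&$0.0256$&$0.0946$&$0.2459$&$0.3008$&$0.2500$&$0.2000$\\
$5$&$0.0040$&$-0.0055$&$0.1008$&$0.2499$&$0.2440$&$0.2000$\\
$6$&$0.0101$&$0.0040$&$0.1075$&$0.2488$&$0.2414$&$0.1994$\\
$7$&$0.0252$&$0.0825$&$0.2050$&$0.2969$&$0.2513$&$0.2002$\\\hline
\end{tabular}
\caption{The coefficients $e_j$, accurate to $10^{-4}$.}\label{tab:e}
\end{table}

For $r=4$, the value $-\frac17$ is the smallest admissible $\lambda$. So Propositions~\ref{prop:mono} and~\ref{prop:upper} recover the result of \cite{Gu26} that reconstruction is impossible for $r=4$ whenever $s\le1$.

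\subsection{Reconstruction}
\begin{lemma}\label{lem:lower}
Let $x\in(0,1)$, and put
\begin{align*}
\gamma(x)=\frac{\alpha_m(x)^2}{m\left((1-\lambda)\alpha_m(x)+\lambda\zeta_m(x)\right)}.
\end{align*}
If $C_{\chi^2}(N_{s\gamma(x)})\ge x$, then $(\lambda,s)$ is reconstructive.
\end{lemma}
\begin{proof}
Let $P=S_{\sqrt x}$. By the Cauchy-Schwarz inequality and \eqref{eq:alpha}, $G_\lambda(P^{[m]};u)\ge m\gamma(x)$ for all $u$. Lemmas~\ref{lem:ln} and~\ref{lem:rate} give $P\le_{\ln}N_{s\gamma(x)}\le_{\ln}\BP_{\lambda,s}(P)$. Now apply Lemma~\ref{lem:fixed}(i).
\end{proof}
Linear estimation shows that $C_{\chi^2}(N_\gamma)\ge\gamma/(1+\gamma)$, and $\gamma(x)=x+O(x^2)$ as $x\to0$. So the lemma includes the known fact that every pair with $s>1$ is reconstructive.

\begin{proposition}\label{prop:lower}
The pair $(\lambda,s)$ is reconstructive for some $s<1$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
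\item $r=5$ and $-\frac1{15}\le\lambda<-0.06575$.
\item $r=6$ and $\lambda=-\frac1{80}$.
\item $r=7$ and $\lambda=\frac3{200}$.
\item $r\ge7$ and $\lambda>0$ is small enough.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (i), \cite[Corollary 3 and Table 1]{GPa24} states that weak recovery in the corresponding HSBM is possible for some $s<1$. This implies reconstruction by \cite[Theorem 5.15]{Gu23}.

For the other cases we first show that $C_{\chi^2}(N_{3/2})>0.68$. We have
\begin{align*}
1-C_{\chi^2}(N_{3/2})=\frac{e^{-3/4}}{\sqrt{3\pi}}\int_{\mathbb R}\sech(h)\,e^{-h^2/3}\,dh.
\end{align*}
The integrand has a positive Fourier transform. By Poisson summation, the integral is therefore at most $\sum_{j\in\mathbb Z}\sech(j)e^{-j^2/3}$. The terms with $j=1,2,3$ are less than $0.46436$, $0.07007$ and $0.00495$, and those with $j\ge4$ sum to less than $0.0002$. So the series is less than $2.0792$. The prefactor is less than $0.15387$, and the product is less than $0.32$.

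By Lemma~\ref{lem:lower}, it now suffices to check that $\gamma(0.68)>\frac32$. Evaluate at $x=0.68$.
\begin{itemize}
\item In case (ii), $\alpha_5=6.68971\ldots$ and $\zeta_5=64.9086\ldots$, so $\gamma>1.501$.
\item In case (iii), $\alpha_6=11.24100\ldots$ and $\zeta_6=197.3244\ldots$, so $\gamma>1.5008$.
\item In case (iv), $\gamma\to\alpha_m/m$ as $\lambda\to0$. The quantity $\alpha_m/m=\sum_{j\text{ odd}}\binom{m-1}{j-1}x^j/j$ increases with $m$, and $\alpha_6/6>1.87$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $r\ge5$ and define
\begin{align}
\lambda_r^*=\sup\{\lambda:(\lambda,1)\text{ is reconstructive}\}.
\end{align}
The set is non-empty by Proposition~\ref{prop:lower}. That proposition also gives the lower bounds on $\lambda_r^*$ in the theorem, with weak inequalities for $r=6,7$. Propositions~\ref{prop:mono} and~\ref{prop:upper} give the upper bounds for $r=5,6,7$, and Corollary~\ref{cor:fp}(ii) gives $\lambda_r^*\le\frac17$, again with weak inequalities. In particular, $\lambda_r^*$ is non-zero and lies in the interior of the parameter range.

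\paragraph{Case $\lambda>\lambda_r^*$}
The pair $(\lambda,1)$ is not reconstructive, so neither is $(\lambda,s)$ for any $s\le1$. All pairs with $s>1$ are reconstructive. This proves (i).

\paragraph{Case $\lambda<\lambda_r^*$}
There is $\lambda_1>\lambda$ such that $(\lambda_1,1)$ is reconstructive. Proposition~\ref{prop:mono} then gives (iii).

\paragraph{Case $\lambda=\lambda_r^*$}
Choose non-zero $\lambda_j\uparrow\lambda_r^*$. By the previous case, Lemma~\ref{lem:fixed}(ii) and Corollary~\ref{cor:fp}(i), we have $x_\infty(\lambda_j,1)\ge x_0$ for all $j$. Lemma~\ref{lem:fixed}(iii) gives $x_\infty(\lambda_r^*,1)\ge x_0$. So reconstruction is possible at $s=1$.

Suppose it were possible at some $s<1$, and let $P$ be a non-trivial fixed point of $\BP_{\lambda_r^*,s}$. For $\lambda$ near $\lambda_r^*$, the quantity $1-\lambda+\lambda W$ is bounded away from zero uniformly in $W\in[0,2^m]$. Hence $G_\lambda(P^{[m]};\cdot)\ge s\,G_{\lambda_r^*}(P^{[m]};\cdot)$ for some $\lambda>\lambda_r^*$. Lemma~\ref{lem:rate} gives $P\le_{\ln}\BP_{\lambda,1}(P)$, which contradicts the definition of $\lambda_r^*$. This proves (ii).

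\paragraph{Strictness of the bounds}
By (ii), $\lambda_r^*$ cannot equal a value of $\lambda$ at which $s=1$ is not reconstructive. Nor can it equal a value at which some $s<1$ is reconstructive. So the bounds $-\frac3{53}$, $-\frac1{100}$, $\frac1{50}$, $\frac17$, $-\frac1{80}$ and $\frac3{200}$ are all strict.\qed

\section{Applications}\label{sec:app}
\subsection{Random NAE-SAT and random hypergraph bicoloring}
We use the following consequence of the variational formula of \cite{CKPZ17}, derived in \cite[Section 6.1]{Gu26}. Let $d_{\mathrm{KS}}=1/((k-1)\lambda(\beta)^2)$. If reconstruction is impossible for $\BOHT(\Pois(d),k,\lambda(\beta))$ for every $d<d_{\mathrm{KS}}$, then $d_{k,\mathrm{cond}}(\beta)=d_{\mathrm{KS}}$ in both models.

By parts (i) and (ii) of Theorem~\ref{thm:main}, the hypothesis holds when $\lambda(\beta)\ge\lambda_k^*$. The function $\lambda(\beta)$ is decreasing. It equals $-\frac3{53}$ at $k=5$, $\beta=\log7$, and it equals $-\frac1{100}$ at $k=6$, $\beta=\log\frac{101}{69}$. This proves Theorem~\ref{thm:csp}.

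\subsection{Hypergraph stochastic block model}
By \cite[Theorem 5.15]{Gu23}, non-reconstruction for $\BOHT(\Pois(d),r,\lambda)$ rules out weak recovery in the corresponding HSBM. By \cite{PZ21,SZ22}, weak recovery is possible when $(r-1)d\lambda^2>1$. Theorem~\ref{thm:hsbm} therefore follows from Theorem~\ref{thm:main}(i) and the upper bounds on $\lambda_r^*$. The case $\lambda=0$ is trivial.

\section{Discussions}\label{sec:discuss}
\paragraph{The critical values}
We know no closed form for $\lambda_r^*$. By Theorem~\ref{thm:mono}, a proof or disproof of reconstruction at one point of the KS curve settles the whole curve on one side of that point. So a single run of the certified algorithm of \cite{Gu26}, for instance, could sharpen an upper bound in \eqref{eq:bounds}. We also do not know whether $\lambda_r^*$ is increasing in $r$.

\paragraph{Weak recovery and condensation}
Reconstruction on the hypertree does not in general imply weak recovery. Hence Theorem~\ref{thm:main}(iii) does not give converses to Theorems~\ref{thm:csp} and~\ref{thm:hsbm}, and KS may stay tight for those problems somewhat below $\lambda_r^*$.

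\paragraph{Other models}
Lemma~\ref{lem:rate} relies on infinite divisibility, so our proof does not cover regular hypertrees. For the Potts model, two recent preprints \cite{OAI26a,OAI26b} report tightness of KS for three states and for four ferromagnetic states. It would be interesting to know whether an analogue of Theorem~\ref{thm:mono} holds for the antiferromagnetic four-state model.

\end{document}
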